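# Tight and Improved Approximation Algorithms for Round-SAP and Round-UFP with Uniform Capacities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two bin packing problems in which every job has a size and a fixed lifetime, and the jobs must be distributed over as few rounds of unit capacity as possible. In Round-UFP, the jobs of a round that are alive at the same time must have total size at most 1. In Round-SAP, each job must also keep one contiguous range of addresses throughout its lifetime.

Deciding whether one round suffices in Round-SAP is NP-hard, so no absolute ratio below 2 is possible unless P = NP. The best previous ratio was 3, due to Kar, Khan, and Wiese (ESA, 2022). We give a polynomial-time 2-approximation, which settles the absolute approximability of the problem.

For both problems, the best previous asymptotic ratio was $2+\varepsilon$. We lower it to $T_\infty+\varepsilon$, where $T_\infty\approx1.691$ is the harmonic constant. For Round-UFP we obtain this ratio in the absolute sense as well, down from $2.5+\varepsilon$.

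## 1 Introduction

Many resources are reserved for a period that is known in advance. A virtual machine holds part of a server, a buffer holds a block of memory, and an optical connection holds a band of frequencies along a path. When identical copies of the resource are available, one wants to serve all requests with few copies. If all periods coincide, this is classical Bin Packing.

We consider the two standard models for this task. The input is a set of $n$ *jobs*, each with a size in $(0,1]$ and a *lifetime*, which is an interval of time. The jobs are to be partitioned into a minimum number of *rounds*.

- In **Round-UFP**, the jobs of a round that are alive at any one time must have total size at most 1. The problem is also called temporal bin packing, or interval coloring with bandwidths.
- In **Round-SAP**, each job receives a fixed subinterval of $[0,1]$ whose length is its size. Jobs of the same round with intersecting lifetimes must receive disjoint subintervals.

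These are the uniform-capacity versions of the problems, and we consider no others. An algorithm has *absolute ratio* $a$ if it always uses at most $a\cdot\mathrm{OPT}$ rounds. It has *asymptotic ratio* $a$ if it uses at most $a\cdot\mathrm{OPT}+O(1)$ rounds.

Round-UFP inherits the absolute hardness of $3/2$ from Bin Packing. For Round-SAP, asking whether one round suffices is the decision version of Dynamic Storage Allocation (DSA). Stockmeyer proved this NP-complete (see [GJ79, problem SR2]), so the absolute hardness is 2. Neither problem has an asymptotic ratio below $1+1/1398$ unless P = NP [KKW22].

On the algorithmic side, Pal [Pal14] gave a 3-approximation for Round-UFP. Combined with a result of Mömke and Wiese [MW15], it yields a 240-approximation for Round-SAP. Kar, Khan, and Wiese [KKW22] then obtained the asymptotic ratio $2+\varepsilon$ for both problems, and the absolute ratios $2.5+\varepsilon$ for Round-UFP and 3 for Round-SAP. To our knowledge, these are the best known bounds. They describe 2 as a natural threshold, because algorithms in this area usually pack large and small jobs separately. This leaves two questions. Can the hardness bound of 2 for Round-SAP be matched? Can the asymptotic ratio be brought below 2?

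### 1.1 Our contribution

We answer both questions positively.

Our plan comes from the work of Kar, Khan, and Rau [KKR25] on three-dimensional bin packing. They exploit the fact that an asymptotic algorithm, whose additive error scales with the largest item, acts as an absolute algorithm on thin items. For a constant optimum, they enumerate placements of the large items, put thin items into slots between them, and move a small remainder into reserved strips. For a large optimum, they round heights harmonically and cut a strip packing without slicing any tall item. In our setting, the role of the asymptotic algorithm is played by the DSA algorithm of Buchsbaum, Karloff, Kenyon, Reingold, and Thorup [BKKRT04].

We begin with Round-SAP for a constant optimum $k$. There are two obstacles.

The first is that the time axis is unbounded. One cannot discard a range of medium sizes, since every range may be heavy at some time. We therefore choose the range separately in short windows of time. Jobs that span many windows are removed, and are later placed in space reserved for other such jobs. This gives $k$ rounds of height $1+\varepsilon$, in each of which the large jobs still respect the true capacity.

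The second obstacle is the overflow. Cutting a round at height 1 produces three rounds: the jobs below the cut, those crossing it, and those above it. We show that two rounds suffice. We split the jobs along a threshold height that changes over time, and we change it only at moments when two jobs fill almost the whole round.

**Theorem 1.** *Round-SAP has a polynomial-time algorithm with absolute ratio 2. No smaller absolute ratio is achievable in polynomial time unless P = NP.*

Next we treat a large optimum. We round sizes harmonically and collect the tall jobs of each class in boxes. A strip packing of the boxes and the short jobs can then be cut at integer heights without slicing a tall job. This *tall-not-sliced* property goes back to Bansal, Han, Iwama, Sviridenko, and Zhang [BHISZ13].

**Theorem 2.** *For every $\varepsilon>0$, Round-SAP and Round-UFP have polynomial-time algorithms with asymptotic ratio $T_\infty+\varepsilon$.*

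Finally, for Round-UFP the overflow of all $k$ rounds fits into one additional round.

**Theorem 3.** *For every $\varepsilon>0$, Round-UFP has a polynomial-time algorithm with absolute ratio $T_\infty+\varepsilon$.*

| Problem | Absolute: previous | Absolute: ours | Asymptotic: previous | Asymptotic: ours |
|---|---|---|---|---|
| Round-SAP | $3$ | $2$ (tight) | $2+\varepsilon$ | $T_\infty+\varepsilon$ |
| Round-UFP | $2.5+\varepsilon$ | $T_\infty+\varepsilon$ | $2+\varepsilon$ | $T_\infty+\varepsilon$ |

*Table 1. Approximation ratios for uniform capacities. The previous bounds are from [KKW22].*

**Organization of the paper.** Section 2 collects the tools we use. Sections 3, 4, and 5 prove Theorems 1, 2, and 3, respectively, and Section 6 lists open questions. Appendix A proves the structural lemma needed in Section 3.

### 1.2 Related work

In DSA, all jobs go into one strip whose height is to be minimized. Gergov [Ger99] gave a 3-approximation, and Buchsbaum et al. [BKKRT04] gave a $(2+\varepsilon)$-approximation. Among the profit-maximizing one-round problems, UFP has a PTAS [GMW22], and SAP with uniform capacities has a $(63/32+\varepsilon)$-approximation [MW20]. The latter work also groups small jobs into boxes and studies resource augmentation, but it may discard jobs, whereas we must pack all of them. Tight absolute 2-approximations are known for two-dimensional bin packing [HJPSS13] and for demand bin packing [DBP26]. In those problems, items may be moved horizontally.

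## 2 Preliminaries

Times are the integers $1,\dots,T$, and we may assume $T\le2n$. Job $j$ has size $h_j$ and is *alive at*, or *contains*, the times of its lifetime. The first and last of these are its *endpoints*. Two jobs are *concurrent* if their lifetimes intersect. For a job set $X$, let $h(X)$ be its total size and $\mathrm{load}_X(t)$ the total size of its jobs alive at $t$. The *load* of $X$ is the maximum of $\mathrm{load}_X(t)$ over all $t$.

A *packing* gives each job a vertical *range* $[y_j,z_j)$ of length $h_j$, with *bottom* $y_j\ge0$ and *top* $z_j$, such that concurrent jobs have disjoint ranges. Its *height* is $\max_j z_j$. To *stretch* a packing by a factor $a$ is to multiply all bottoms and tops by $a$. This leaves each job a private range of length $ah_j$.

### 2.1 Algorithms for Dynamic Storage Allocation

**Theorem 4 ([Ger99]).** *A job set of load $L$ can be packed within height $3L$ in polynomial time.*

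A *box with $H$ tracks* is a time interval together with $H$ sets of jobs. Each set consists of pairwise non-concurrent jobs whose lifetimes lie in the interval.

**Theorem 5 ([BKKRT04]).** *Let $\gamma>0$.*

1. *There is a constant $\rho(\gamma)\in(0,1)$ such that every job set with load at most $L$ and sizes at most $\rho(\gamma)L$ can be packed within height $(1+\gamma)L$ in polynomial time.*
2. *For every integer $H\ge1$ there is a constant $c(H,\gamma)$ with the following property. Every job set can be distributed in polynomial time over boxes with $H$ tracks so that each time $t$ lies in at most $(1+\gamma)n(t)/H+c(H,\gamma)$ boxes. Here $n(t)$ is the number of jobs alive at $t$.*

Part 1 follows from their height bound $(1+O((h_{\max}/L)^{1/7}))L$. Part 2 is their boxing theorem for jobs of unit size.

### 2.2 Harmonic transformation

Let $t_1=1$ and $t_{i+1}=t_i(t_i+1)$. The harmonic constant is $T_\infty=\sum_i1/t_i\approx1.69103$.

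**Lemma 6 ([LL85]).** *If finitely many positive numbers $a_i$ have sum at most 1, then $\sum_i1/\lfloor1/a_i\rfloor\le T_\infty$.*

### 2.3 Cutting the time axis

A *gap* of a set $Q$ of times is a maximal interval of times outside $Q$. A job *crosses* a gap if it meets the gap and has no endpoint in it. It then contains the gap and both adjacent times. The next lemma is a form of linear grouping [FL81].

**Lemma 7.** *Given a nonempty job set $Z$ and $\theta>0$, we can compute a set $Q$ of at most $2h(Z)/\theta+2$ endpoints of jobs of $Z$, including the earliest and the latest, with the following property. For every gap of $Q$, the jobs of $Z$ with an endpoint in that gap have total size at most $\theta$.*

*Proof.* Give both endpoints of job $j$ the weight $h_j$. Scan the times in order, and select a time whenever the weight accumulated since the last selection exceeds $\theta$. Then add the two extreme endpoints. ∎

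## 3 Absolute 2-approximation for Round-SAP

By Theorem 2, there is a constant $K$ such that we can already find at most $2\,\mathrm{OPT}$ rounds when $\mathrm{OPT}>K$. It remains to handle instances that fit into $k\le K$ rounds. We treat both problems together until Section 3.3.

Fix $\varepsilon\in(0,1]$. A *$\beta$-solution* assigns the jobs to $k$ rounds such that in every round

- the jobs of size greater than $\varepsilon$ have load at most 1, and
- all jobs together have load at most $1+\beta$ (Round-UFP), or are given a packing of height at most $1+\beta$ (Round-SAP).

Theorem 1 rests on two propositions.

**Proposition 8.** *Let $K$ and $\varepsilon$ be constants. If an instance of either problem fits into $k\le K$ rounds, then an $\varepsilon$-solution can be computed in polynomial time.*

**Proposition 9.** *Let $\varepsilon=1/200$. The jobs of any round of an $\varepsilon$-solution for Round-SAP can be packed into two rounds of height 1 in polynomial time.*

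Our main tool for Proposition 8 merges very small jobs into jobs of constant size. Its proof is in Appendix A.

**Lemma 10 (Stacking).** *For all $\gamma\in(0,1/4]$, $\sigma\in(0,\varepsilon]$, and integers $C\ge1$, there are constants $0<\mu<H\le\sigma$ such that the following holds. Let $X$ be a job set that has a $\beta$-solution with $\beta\le1/2$. Let $P$ be a set of times such that no job of size at most $\sigma$ contains more than $C$ of them.*

*In polynomial time, we can partition the jobs of size at most $\mu$ that contain a time of $P$ into sets of total size at most $H$, and replace each set by a* stack: *a job of size $H$ whose lifetime contains the lifetimes of its members. The resulting job set has a $(\beta+\gamma)$-solution.*

### 3.1 Eliminating the small jobs

Set
$$\eta=\varepsilon/20,\quad D=\lceil K/\eta\rceil,\quad\gamma=\eta/D,\quad\rho=\rho(\eta),\quad\sigma_1=\rho\eta .$$
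Let $X_1$ be the input, which has a $0$-solution. For each *level* $\ell=1,\dots,D$, we transform $X_\ell$ into $X_{\ell+1}$. The jobs of $X_\ell$ of size at most $\sigma_\ell$ are called *active*.

**Step 1.** Let $q_1=1$. Given $q_i$, let $q_{i+1}$ be the first later time such that the active jobs containing both $q_i$ and $q_{i+1}$ have total size at most $\eta$. Stop when there is no such time, and let $G=\{q_1,q_2,\dots\}$. An active job is *long* if it contains two times of $G$. Two facts follow.

- **(a)** The long jobs have load at most $3\eta$. Indeed, if $q_i$ is the last time of $G$ not after $t$, then a long job alive at $t$ contains $\{q_{i-1},q_i\}$, $\{q_i,q_{i+1}\}$, or $\{q_{i+1},q_{i+2}\}$.
- **(b)** For every $t\notin G$, the active jobs containing both $t$ and a time of $G$ have total size greater than $\eta$.

**Step 2.** Consider a gap of $G$. The long jobs with an endpoint in it contain one of the two adjacent times, so their total size is at most $6\eta$. Apply Lemma 7 to them with $\theta=\gamma$, and keep the at most $12D+2$ resulting times that lie in the gap. Let $P_\ell$ consist of $G$ and the times kept for all gaps. Then:

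- **(c)** For every gap of $P_\ell$, the long jobs with an endpoint in it have total size at most $\gamma$.

An active job that is not long meets at most two gaps of $G$. It therefore contains at most $C=24D+5$ times of $P_\ell$.

**Step 3.** Remove the long jobs. For each gap $\Gamma$ of $P_\ell$ and each long job crossing $\Gamma$, add a *placeholder* of the same size, whose lifetime is $\Gamma$ together with the preceding time. The placeholders of one job are disjoint pieces of it, so the existence of a $\beta$-solution is preserved. Each placeholder contains exactly one time of $P_\ell$.

**Step 4.** Apply Lemma 10 with $\gamma$, $\sigma_\ell$, $C$, and $P_\ell$. Call the result $X_{\ell+1}$ and the constants $\mu_\ell,H_\ell$. Set $\sigma_{\ell+1}=\rho\eta\mu_\ell/(3KD)$.

**Lemma 11.** *The active jobs of level $\ell$ are input jobs that avoid $P_1\cup\dots\cup P_{\ell-1}$. The set $X_{D+1}$ has an $\eta$-solution, and all its jobs have size greater than $\sigma_{D+1}$.*

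*Proof.* Every job of $X_{\ell+1}$ that contains a time of $P_\ell$ has size greater than $\mu_\ell>\sigma_{\ell+1}$. This includes all new stacks and all remaining placeholders. So the active jobs of level $\ell+1$ were active at level $\ell$ and avoid $P_\ell$, which gives the first claim by induction.

If one of these jobs is alive at $t$, then $t\notin G$. By (b), the active load at $t$ has dropped by more than $\eta$. The input has load at most $K\le D\eta$, so no job of size at most $\sigma_{D+1}$ remains in $X_{D+1}$. Finally, each level adds $\gamma$ to $\beta$, and $D\gamma=\eta$. ∎

**Lemma 12.** *A $2\eta$-solution of $X_{D+1}$ can be computed in polynomial time.*

*Proof.* At most $2K/\sigma_{D+1}$ jobs are alive at any time. For Round-SAP, round all sizes up to multiples of $\eta\sigma_{D+1}/2$. Stretching an $\eta$-solution by $1+\eta/2$ and pushing the jobs down shows that there is a $2\eta$-solution in which all bottoms are such multiples.

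Now run a dynamic program over the times. A state specifies the round of each job currently alive and, for Round-SAP, its bottom. There are constantly many states per time. We keep those that satisfy the conditions of a $2\eta$-solution, using true sizes for all load conditions. Consecutive states must agree on their common jobs. ∎

### 3.2 Reinserting the long jobs

Take the solution from Lemma 12. Replace each stack by its members, placed on top of one another, with placeholders of the same gap kept consecutive.

For a gap $\Gamma$ of $P_\ell$, its level-$\ell$ placeholders now fill at most $2K/\mu_\ell$ contiguous ranges. This is because each range comes from its own job of $X_{D+1}$ of size greater than $\mu_\ell$, and these jobs are alive at a common time. Delete the placeholders, and call each such range a *slot* with lifetime $\Gamma$. Its *capacity* is its length. The slots of $\Gamma$ have total capacity equal to the total size of the level-$\ell$ long jobs crossing $\Gamma$. On top of the first round, add one more slot of capacity $11\eta$ that lasts for all times.

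**Lemma 13.** *In polynomial time, we can assign all long jobs to slots so that the following holds for every slot. Its jobs lie within its lifetime, have load at most its capacity, and have sizes at most $\rho$ times its capacity.*

*Proof.* We proceed by increasing level. Every long job of level $\ell$ lies in a gap of $P_1\cup\dots\cup P_{\ell-1}$. Fix such a gap $\Gamma$. For $i<\ell$, let $\Gamma_i$ be the gap of $P_i$ containing $\Gamma$.

We use the top slot and the level-$i$ slots of $\Gamma_i$ for all $i<\ell$. For $\ell>1$, their number is at most $3KD/\mu_{\ell-1}=\rho\eta/\sigma_\ell$. For $\ell=1$, it is $1=\rho\eta/\sigma_1$.

The *room* $r$ of such a slot is its capacity minus the total size of its jobs that meet $\Gamma$. A level-$i$ long job that meets $\Gamma$ either crosses $\Gamma_i$ or has an endpoint in $\Gamma_i$. Jobs of the first kind are paid for by the slots of $\Gamma_i$. By (c), those of the second kind have total size at most $\gamma$. The rooms therefore sum to at least $11\eta-D\gamma=10\eta$, and so
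$$\sum_{\text{slots}}\max\{r-\sigma_\ell/\rho,\,0\}\ \ge\ 9\eta .$$

By (a) and Theorem 4, the level-$\ell$ long jobs in $\Gamma$ can be packed within height $9\eta$. Divide this strip into horizontal bands, one per slot, whose thicknesses are the terms of the sum above. Assign each job to the slot whose band contains its bottom. A slot that receives a job has $r>\sigma_\ell/\rho$, and its load grows by at most $r-\sigma_\ell/\rho+\sigma_\ell\le r$. ∎

*Proof of Proposition 8.* Apply Lemmas 12 and 13. For Round-UFP, each round now has load at most $1+13\eta$. For Round-SAP, stretch every round by $1+\eta$ and pack the jobs of each slot into it using Theorem 5(1). The height is at most $(1+\eta)(1+13\eta)\le1+\varepsilon$. Jobs of size greater than $\varepsilon$ were never active, so Lemma 12 bounds their load by 1 in each round. ∎

### 3.3 Splitting a round

We now prove Proposition 9. Scale all sizes by $1/(1+\varepsilon)$ and let $\lambda=\varepsilon/(1+\varepsilon)<1/200$. We then have a packing in $[0,1]$, and we need two packings of height $1-\lambda$. Every job has size at most $1-\lambda$. Moreover:

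$(\ast)$ Two concurrent jobs of size greater than $0.4$ have total size at most $1-\lambda$.

Call $j$ a *floor job* if $y_j<\lambda$, a *ceiling job* if $z_j>1-\lambda$, and *inner* if it is neither.

A *pinch* is a concurrent pair of a floor job $f$ and a ceiling job $u$ with $z_f\le y_u<z_f+\lambda$. Its *slit* is $[z_f,y_u]$, and its *times* are those at which both jobs are alive. At a time of a pinch, every other job alive lies inside $[0,\lambda)$, the slit, or $(1-\lambda,1]$. Hence:

$(\ast\ast)$ At a time of a pinch, all bottoms and tops of jobs alive lie in $[0,\lambda)$, the slit, or $(1-\lambda,1]$.

A pinch is *low* if its slit meets $[0.05,0.15]$, *middle* if its slit contains $1/2$, and *high* if its slit meets $[0.85,0.95]$. We give its times the same name. By $(\ast\ast)$, no time has two names.

**The threshold.** We define a threshold $c(t)$ for every time $t$. At low and high times, set $c(t)=1/2$. The other times form maximal intervals, called *segments*, each with at most two neighboring times. For each segment, use the first rule that applies.

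1. If it contains no middle time, set $c(t)=1/2$ on it.
2. If it has no high neighbor, set $c(t)=0.95$ on it.
3. If it has no low neighbor, set $c(t)=0.05$ on it.
4. Otherwise the segment is *special* and is treated as follows.

Choose a middle pinch $(f^*,u^*)$ in the special segment. By $(\ast\ast)$, both lifetimes lie inside the segment. One of the two jobs starts at their first common time. So there are consecutive times $s-1,s$, one of them a time of this pinch, such that at most one of $f^*,u^*$ is alive at both.

All our definitions are symmetric under reflecting heights and under reversing time. We may therefore assume that $f^*$ is not alive at both $s-1$ and $s$, and that the low neighbor comes first. In the other cases, the mirror image of the construction is used.

Let $e$ be the last time of $u^*$. If some inner job alive at $e$ has $y_j<0.15$ and $z_j>0.49$, let $c^*=0.15$. Otherwise let $c^*=0.05$. Within the segment, set $c(t)=0.95$ for $t<s$ and $c(t)=c^*$ for $t\ge s$.

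The *shadow* of the segment consists of the inner jobs that are concurrent with $u^*$, are alive at some time $t\ge s$, and satisfy $y_j\ge c^*$ and $z_j>0.49$. They lie below $u^*$, so their tops are in $(0.49,0.51)$. By $(\ast\ast)$, their lifetimes lie inside the segment.

Call a job *regular* if it is neither a shadow job nor the job $u^*$ of a special segment.

**Lemma 14.** *No pinch at time $t$ has a slit containing $c(t)$. For a regular job $j$, the outcomes of comparing $y_j$ and $z_j$ with $c(t)$ are the same at all times $t$ at which $j$ is alive.*

*Proof.* The threshold is $1/2$ only at times that are not middle. All its other values lie in $[0.05,0.15]\cup[0.85,0.95]$ and are used only at times that are neither low nor high. This proves the first claim.

For the second claim, consider a job alive at two consecutive times with different thresholds. If these are the times $s-1,s$ of a special segment, then the job is $u^*$, or lies in the slit and is a shadow job, or lies inside $[0,\lambda)$ or $(1-\lambda,1]$. In the last case the comparisons do not change.

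Otherwise, either one of the two times is low and both thresholds lie in $[1/2,0.95]$, or one is high and both lie in $[0.05,1/2]$. By $(\ast\ast)$, no bottom or top lies in the respective interval. ∎

**The coloring.** Color a regular job *blue* if it is a floor job with $z_j\le c(t)$ or a ceiling job with $y_j\ge c(t)$, for $t$ in its lifetime. Color all shadow jobs blue as well. All other jobs, including every $u^*$, are *red*.

**Lemma 15.** *The red jobs can be packed within height $1-\lambda$.*

*Proof.* A *chain* is a sequence of jobs in which each job is concurrent with the next and lies below it. Push the red jobs down as far as possible, keeping their vertical order. The resulting height is the largest total size of a red chain.

Suppose that a red chain $j_1,\dots,j_m$ has total size greater than $1-\lambda$. Then $m\ge2$, and the chain leaves less than $\lambda$ of $[0,1]$ uncovered. Thus $j_1$ is a floor job and $j_m$ is a ceiling job. A job above a concurrent ceiling job is blue. So $j_1,\dots,j_{m-1}$ are not ceiling jobs, and hence they are regular.

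Since $j_1$ is red, its top exceeds $c(t)$ throughout its lifetime. By induction and Lemma 14, every later regular job of the chain has its bottom above $c(t)$ throughout its lifetime. If $j_m$ were regular, it would be blue. So $j_m$ is the job $u^*$ of a special segment.

Let $t$ be a common time of $j_{m-1}$ and $u^*$. We have $c(t)<z_{j_{m-1}}\le y_{u^*}<0.51$, so $t\ge s$ and $c(t)=c^*$. Also $z_{j_{m-1}}>y_{u^*}-\lambda>0.49$. If $m\ge3$, then $j_{m-1}$ has its bottom above $c^*$ and is a shadow job, so it is blue. If $m=2$, then both jobs have size greater than $0.4$, contradicting $(\ast)$. ∎

**Lemma 16.** *The blue jobs can be packed within height $1-\lambda$.*

*Proof.* Keep the blue floor jobs in place and move the blue ceiling jobs down by $\lambda$. If a blue floor job $f$ and a blue ceiling job $u$ are alive at $t$, then $z_f\le c(t)\le y_u$. By Lemma 14 they do not form a pinch, so $y_u-z_f\ge\lambda$. This packs all regular blue jobs within height $1-\lambda$.

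In each special segment, we make three further moves.

1. Shadow jobs whose lifetimes lie in $[s,e]$ move up by $0.4$. They land in $[0.45,0.91]$.
2. All other shadow jobs move down by $0.1$.
3. Blue floor jobs that are alive in the segment before $s$ and have their top in $(0.39,0.51]$ move up by $0.41$. They land in $[0.41,0.92]$.

By $(\ast\ast)$ and the choice of $s$, the jobs of move 3 are alive only inside the segment and before $s$.

A job of move 2 is alive either at both $s-1$ and $s$, or at $e$. In the first case it lies in the slit and lands in $[0.39,0.41]$. In the second case we claim that its bottom was at least $c^*+0.1$. For $c^*=0.05$, this holds by the choice of $c^*$. For $c^*=0.15$, the job lies above the job that caused this choice, so its bottom exceeds $0.49$. Hence all jobs of move 2 land in $[c^*,0.41]$.

Jobs in the same move keep their relative positions. We check the remaining pairs at each time $t$ of the segment.

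*Case $t<s$.* The blue ceiling jobs lie above $0.95-\lambda>0.92$, so they avoid all jobs of the three moves. At most one floor job alive has its top above $\lambda$, so move 3 creates no overlap among floor jobs. Any shadow job alive now lies in $[0.39,0.41]$. If there is one, all floor jobs alive had tops at most $0.51$. Each of them now lies below $0.39$ or above $0.41$.

*Case $t\ge s$.* The blue floor jobs lie below $c^*$, and the shadow jobs lie above it. Moves 1 and 2 land in disjoint intervals. If $t\le e$, then $u^*$ is alive, so the blue ceiling jobs now lie above $1-2\lambda>0.91$. If $t>e$, the only shadow jobs alive belong to move 2. They were below the ceiling jobs and have moved down by more than $\lambda$. ∎

All steps take polynomial time, so Lemmas 15 and 16 prove Proposition 9.

**Overall algorithm.** Run the algorithm of Theorem 2. In addition, for each $k\le K$, run Proposition 8 with $\varepsilon=1/200$ and split each round using Proposition 9. Discard runs that fail, and return the best feasible solution. If $\mathrm{OPT}\le K$, the run with $k=\mathrm{OPT}$ uses at most $2\,\mathrm{OPT}$ rounds. Otherwise the first algorithm does. An algorithm with a smaller ratio would decide whether $\mathrm{OPT}=1$, which is NP-complete [GJ79]. This proves Theorem 1.

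## 4 Asymptotic $(T_\infty+\varepsilon)$-approximation

We construct a Round-SAP solution and compare it with the Round-UFP optimum, denoted $\mathrm{OPT}$ in this section. This proves Theorem 2 for both problems, since every Round-SAP solution is a Round-UFP solution.

Let $M=\lceil1/\varepsilon\rceil$. A job is *tall* if its size exceeds $1/M$, and *short* otherwise. The *class* of a tall job is $q=\lfloor1/h_j\rfloor<M$. Let $n_q(t)$ count the class-$q$ jobs alive at $t$, and let $S$ be the set of short jobs. Applying Lemma 6 to each optimal round gives, for every $t$,
$$\sum_q\frac{n_q(t)}q+\mathrm{load}_S(t)\le T_\infty\,\mathrm{OPT}.$$

**Packing a strip.** Use Theorem 5(2) with $\gamma=\varepsilon$ to put the jobs of each class $q$ into boxes with $qM$ tracks. Regard each box as a job of size $M+1$. These jobs and the short jobs together have load at most $(1+\varepsilon)^2T_\infty\mathrm{OPT}+O_\varepsilon(1)$. Let $L$ be the maximum of their load and $(M+1)/\rho(\varepsilon)$. By Theorem 5(1), we can pack them within height $(1+\varepsilon)L$.

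**Cutting the strip.** Each band between consecutive integer heights becomes a round. The range of a box contains $M$ whole bands. For a box of class $q$, place $q$ tracks in each of these bands, giving every track height $1/q$. No tall job is sliced.

The short jobs sliced by one integer line are pairwise non-concurrent and have size at most $1/M$. Thus the jobs sliced by $M$ lines fit into one additional round. In total we use at most
$$(1+1/M)(1+\varepsilon)L+2\le(1+\varepsilon)^4\,T_\infty\,\mathrm{OPT}+O_\varepsilon(1)$$
rounds. Rescaling $\varepsilon$ proves Theorem 2.

## 5 Absolute approximation for Round-UFP

**Lemma 17.** *Let $K$ be a constant. If a Round-UFP instance fits into $k\le K$ rounds, then a solution with $k+1$ rounds can be computed in polynomial time.*

*Proof.* Apply Proposition 8 with $\varepsilon=1/(4K)$. In each round, choose an inclusion-minimal set $Y$ of jobs of size at most $\varepsilon$ whose removal brings the load down to at most 1. Such a set exists because the larger jobs have load at most 1.

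We use the standard bound for minimal interval covers. Call a time *critical* if $\mathrm{load}_Y(t)<2\varepsilon$. By minimality, every job of $Y$ contains a critical time. A job of $Y$ alive at $t$ therefore contains the nearest critical time on one of the two sides of $t$, possibly $t$ itself. Hence $Y$ has load at most $4\varepsilon$. The $k$ removed sets together have load at most 1 and form one extra round. ∎

*Proof of Theorem 3.* Choose $K$ so that Theorem 2, applied with $\varepsilon/2$, has ratio at most $T_\infty+\varepsilon$ whenever $\mathrm{OPT}>K$. If the input has load at most 1, use one round. If $2\le\mathrm{OPT}\le K$, Lemma 17 gives at most $\mathrm{OPT}+1\le\frac32\mathrm{OPT}$ rounds. Try all $k\le K$ and return the best solution found. ∎

## 6 Conclusion

We have shown that the optimal absolute ratio for Round-SAP with uniform capacities is 2, and we have brought the asymptotic ratios of both problems below 2. Our other bounds are not known to be tight. The absolute ratio of Round-UFP lies between $3/2$ and $T_\infty+\varepsilon$. By Lemma 17, any asymptotic ratio below $3/2$ would close this gap. The constants in Proposition 8 are enormous, and a practical 2-approximation for Round-SAP would also be of interest.

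## Appendix A. Structural result for stacks

We prove Lemma 10. The algorithm only forms the stacks (Section A.1). The rest is an existence proof, which we give for Round-SAP first. It isolates regions of a given solution that contain only small jobs, and then repacks these regions. Grouping jobs by the ranks of their endpoints follows [BKKRT04]. Cutting different rows at different generations is a variant of Baker's shifting technique [Bak94].

The constants are defined in the following order:
$$B=3K,\quad\alpha=\frac{\gamma}{100B},\quad\kappa=\lceil1/\alpha\rceil,\quad b=2(\kappa+1)C+1,\quad N_0=b,$$
$$\theta_s=\frac{\alpha^3}{\kappa N_{s-1}},\quad N_s=N_{s-1}+\frac{2BN_{s-1}}{\theta_s}+2\quad(1\le s\le\kappa),$$
$$N=N_\kappa,\quad m=\lceil3BN/\alpha\rceil,\quad\delta_1=\min\{\sigma,\alpha/N\},$$
$$g_i=\frac{\alpha\delta_i}2,\quad\nu_i=\min\{\alpha,\rho(\alpha)\}\,g_i,\quad\delta_{i+1}=\frac{\nu_i}8\quad(1\le i\le m),$$
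$$\zeta=\frac{\alpha g_m}b,\quad W=\Big(\frac{2B}\zeta+2\Big)^2,\quad H=\min\Big\{\nu_m,\frac{\alpha g_m}{2BbW}\Big\},\quad\mu=\frac{\alpha H}{2Bb}.$$
Every job set considered below has load at most $B$.

### A.1 Forming the stacks

For $p\in P$, let $Z_p$ consist of the jobs of size at most $\mu$ whose first time in $P$ is $p$. Then $h(Z_p)\le B$. Apply Lemma 7 to $Z_p$ with $\theta=\zeta$. Extend each lifetime in $Z_p$ to the smallest interval with both ends in the resulting set, and call this the *rounded lifetime*.

Jobs of $Z_p$ with the same rounded lifetime form a *type*, and $Z_p$ has at most $W$ types. We will use the following property.

**(R)** For every $t$, the jobs of $Z_p$ that contain $t$ only after rounding have total size at most $\zeta$.

Indeed, if $t<p$, these jobs all start in the gap containing $t+1$. The case $t>p$ is symmetric.

Pack each type $\tau$ by Next Fit into at most $h(\tau)/(H-\mu)+1$ stacks, and give the stacks the rounded lifetime. A stack lies between the earliest and the latest endpoint of $Z_p$, so it contains at most $C$ times of $P$.

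Divide $P$ into *blocks* of $b$ consecutive times, the last possibly shorter. We introduce the stacks in two passes, first for the odd-numbered blocks and then for the even-numbered ones. It suffices to show that one pass turns a $\beta$-solution with $\beta\le3/4$ into a $(\beta+\gamma/2)$-solution.

### A.2 Choosing a scale for each block

Stretch the solution by $1+\alpha$ and center each job in its private range. All heights are now below 2. A job $j$ is at vertical distance at least $\alpha h_j/2$ from every concurrent job in its round.

Fix a block $P^0$ of the current pass. Its *targets* are the jobs of the sets $Z_p$ with $p\in P^0$. Define *generations* as follows. Let $S_s$ be the set of jobs of size at most $\sigma$ that contain a time of $P^s$. For $1\le s\le\kappa$, obtain $P^s$ from $P^{s-1}$ by adding the times that Lemma 7 gives for $S_{s-1}$ and $\theta_s$. Since $h(S_{s-1})\le B|P^{s-1}|$, we have $|P^s|\le N_s$.

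A job is *local* if it has size at most $\sigma$ and meets $[\min P^\kappa,\max P^\kappa]$. We will change only local jobs.

Write $P=\{p_1<p_2<\cdots\}$, reading out-of-range indices as $\pm\infty$. A job of size at most $\sigma$ that meets the open interval $(p_u,p_v)$ lies in $(p_{u-C},p_{v+C})$. If the block is $p_u,\dots,p_v$, all local jobs therefore lie in
$$(p_{u-1-(\kappa+1)C},\ p_{v+1+(\kappa+1)C}).$$
By the choice of $b$, these intervals are disjoint for different blocks of one pass. So the blocks can be treated independently.

A gap of $P^\kappa$ is *interior* if it lies between two times of $P^\kappa$. The *pores* of an interior gap $\Gamma$ are, in each round, the maximal subintervals of $[0,2)$ that avoid the ranges of all jobs crossing $\Gamma$. Define
$$\varphi_i(\Gamma)=\sum_{\text{pores }\pi,\ |\pi|>\nu_i}\min\{|\pi|,4\delta_i\}.$$
Let $\psi_i$ be the total size of the jobs of $S_\kappa$ with size in $(\nu_i,\delta_i]$.

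**Lemma 18.** *For some $i\le m$, we have $\psi_i\le\alpha$ and $\varphi_i(\Gamma)\le\alpha$ for all interior gaps $\Gamma$.*

*Proof.* A pore $\pi$ contributes at most $|\pi|$ at the first index $i$ with $\nu_i<|\pi|$. Its later contributions sum to at most $8\delta_{i+1}=\nu_i<|\pi|$. Thus $\sum_i\varphi_i(\Gamma)\le2B$. There are fewer than $N$ interior gaps, and $\sum_i\psi_i\le BN$. So the average over $i$ of $\psi_i+\sum_\Gamma\varphi_i(\Gamma)$ is at most $3BN/m\le\alpha$. ∎

Fix this index and write $\delta,g,\nu$ for $\delta_i,g_i,\nu_i$. A job is *small* if its size is at most $\nu$, *large* if its size exceeds $\delta$, and *medium* otherwise.

Cover $[0,2)$ in every round by *rows* $[rg,(r+1)g)$, where $r=0,1,\dots$. There are at most $B/g$ rows in total. A large job is at distance more than $g$ from all concurrent jobs in its round. So while a large job meets a row, no other job meets that row.

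### A.3 Isolating regions of small jobs

We *evict* six sets of local jobs, each of small load.

**(E1)** Evict the medium jobs of $S_\kappa$. Their load is at most $\alpha$.

**(E2)** Evict the small local jobs that are not contained in a single row. At any time, each row boundary cuts at most one of them. Their load is at most $\nu B/g\le B\alpha$.

**(E3)** Let $\Delta(R,s)$ be the set of small jobs of $S_s\setminus S_{s-1}$ contained in row $R$. We choose an index $s(R)\in\{1,\dots,\kappa\}$ for each row and evict $\Delta(R,s(R))$. To choose the indices, consider the system
$$x\ge0,\qquad\sum_sx_{R,s}=1\ \ \forall R,\qquad\sum_{R,s}x_{R,s}\,\mathrm{load}_{\Delta(R,s)}(t)\le B/\kappa\ \ \forall t\in P^\kappa .$$
It is satisfied by $x\equiv1/\kappa$. At a vertex of this polytope, at most $N$ rows are fractional, and we round those arbitrarily. The evicted load at each time of $P^\kappa$ is then at most $B/\kappa+Ng\le(B+1)\alpha$. A job of $S_\kappa$ alive at any other time contains the nearest time of $P^\kappa$ on one side. So the evicted load is at most $4B\alpha$ at all times.

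For a row $R$ with $s=s(R)$, let $A_R$ be the set of small jobs of $S_{s-1}$ contained in $R$. We classify the gaps of $P^s$ for this row. A gap is *covered* if a job of $A_R$ crosses it. An uncovered gap is *heavy* if the jobs of $A_R$ meeting it have total size greater than $\alpha g/N_{s-1}$, and *light* otherwise.

**(E4)** For each row $R$, evict the jobs of $A_R$ that meet a light gap. Such a job contains a time $p\in P^{s-1}$ and crosses every gap between $p$ and the light gap. So the light gap is the first uncovered gap on one side of $p$. At most $2N_{s-1}$ light gaps are therefore involved, and we evict total size at most $2\alpha g$ per row. The evicted load is at most $2B\alpha$.

**(E5)** Evict every medium job whose lifetime lies in an interior gap $\Gamma$ of $P^\kappa$ and that meets a row also met by a job crossing $\Gamma$. Such a job lies in a pore of length greater than $\nu$, within distance $g+\delta\le2\delta$ of one of its ends. The evicted load at any time of $\Gamma$ is at most $\varphi_i(\Gamma)\le\alpha$.

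**(E6)** Evict every small or medium job that meets a row $R$ and whose lifetime lies in a heavy gap of $R$. To bound the load, fix a time $t$ and an index $s$, and consider the gap of $P^s$ containing $t$, if there is one. In a row $R$ with $s(R)=s$ for which this gap is heavy, all jobs of $A_R$ meeting the gap have an endpoint in it. By Lemma 7, there are at most $\theta_sN_{s-1}/(\alpha g)=\alpha^2/(\kappa g)$ such rows. Each accounts for load at most $g+2\delta\le6g/\alpha$ at $t$. Summing over $s$ bounds the evicted load by $6\alpha$.

Let $V_R$ consist of the unevicted small jobs contained in $R$ that belong to $A_R$ or whose lifetime lies in a covered gap of $R$. Let $U_R$ be the union of their lifetimes. Then $U_R\subseteq[\min P^\kappa,\max P^\kappa]$. Every target is small and belongs to $S_0$, so it is either evicted or in some $V_R$.

**Lemma 19.** *No unevicted job outside $V_R$ meets row $R$ at a time of $U_R$.*

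*Proof.* Suppose that $j$ does so at time $t$, and let $s=s(R)$. A job of $V_R$ meets $R$ at time $t$, so $j$ is not large. Hence $j$ is local.

Suppose first that $j\in S_s$. By (E1) and (E2), it is small and contained in $R$. By (E3), it belongs to $A_R$, and hence to $V_R$. This is a contradiction.

So the lifetime of $j$ lies in a gap $\Gamma$ of $P^s$. A job of $V_R$ meets $\Gamma$, so $\Gamma$ is not light, by (E4). It is not heavy, by (E6). Thus it is covered.

If $j$ is small, it is contained in $R$ by (E2), and so it belongs to $V_R$. If $j$ is medium, then by (E1) its lifetime lies in a gap of $P^\kappa$ inside $\Gamma$. That gap is crossed by a job of $A_R$, so $j$ was evicted in (E5). Both cases are contradictions. ∎

### A.4 Placing the stacks

**(E7)** Evict each target in $V_R$ whose rounded lifetime is not contained in $U_R$, leaving the sets $U_R$ unchanged. If this target belongs to $Z_p$, then rounding adds to it one of the two times adjacent to the maximal interval of $U_R$ containing $p$. By (R), we evict total size at most $2\zeta$ for each $p$ and each $R$. The total is at most $2\zeta bB/g\le2B\alpha$.

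The jobs evicted in (E1)–(E7) have load at most $9B\alpha+8\alpha\le12B\alpha$.

For a type $\tau$ of the block, let $a(\tau,R)$ be the total size of its unevicted jobs in $V_R$. Let $o(\tau)$ be the total size of its evicted jobs. Remove all targets, and give each row $R$ up to $\lfloor a(\tau,R)/H\rfloor$ stacks of type $\tau$, as long as stacks remain.

**The rows.** By (E7), the stacks given to $R$ have lifetimes in $U_R$. By (R), these stacks and the remaining jobs of $V_R$ have load at most $g+b\zeta\le(1+\alpha)g$. Their sizes are at most $\nu\le\rho(\alpha)g$. Theorem 5(1) packs them within height $(1+\alpha)^2g$.

Stretch the whole solution by $(1+\alpha)^2$, once for all blocks of the pass, and place this packing in the stretched row. By Lemma 19, it overlaps no other job. Every round now has height at most
$$(1+\alpha)^2\big((1+\alpha)(1+\beta)+\alpha\big)\le1+\beta+10\alpha .$$

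**The reserve.** The unassigned stacks of type $\tau$ have total size at most
$$o(\tau)+\frac{\mu}{H-\mu}\,h(\tau)+H\Big(1+\frac Bg\Big).$$
The block has at most $bW$ types, of total size at most $bB$. By the choice of $\mu$ and $H$, each of the last two terms sums to at most $\alpha$ over these types. The terms $o(\tau)$ correspond to the evicted targets with rounded lifetimes. By (R), their load exceeds that of the evicted targets by at most $b\zeta\le\alpha$.

Thus the unassigned stacks and the evicted non-targets together have load at most $12B\alpha+3\alpha\le13B\alpha$. Different blocks of the pass use disjoint times, so this bound holds for the whole pass. By Theorem 4, we can place all these jobs on top of the first round within height $39B\alpha$.

The height has grown by at most $10\alpha+39B\alpha\le\gamma/2$. No job of size greater than $\varepsilon$ has changed its round, and all stacks have size at most $\varepsilon$. This completes the pass for Round-SAP.

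**Round-UFP.** Here no stretching or eviction is needed. Treat each round as a single row $R$, with $V_R$ its set of jobs and $U_R$ the set of all times. Distribute the stacks as above. By (R), the load of each round grows by at most $b\zeta\le\alpha$. There are $k\le B/g_m$ rows, so the unassigned stacks of a block have total size at most $2\alpha$. We add them to the first round. The load grows by at most $3\alpha\le\gamma/2$, which completes the proof of Lemma 10. ∎
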